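\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\begin{document}

\title{A short proof of the $H=F$ identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H=F$ identity, conjectured by Chapoton and Armstrong and proved by Thiel, relates the $k$-generalised nonnesting partitions of a crystallographic root system to the faces of its generalised cluster complex. We give a short proof that treats all types at once and needs no computer. The recursion of Fomin and Reading for the face numbers assigns a weight to each cone of the Coxeter fan. A pairing argument shows that the weights in any flat $Y$ add up to $(-kh-1)^{\dim Y}$, and the identity follows by averaging over the Weyl group.
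\end{abstract}

\maketitle

\section{Introduction}
A crystallographic root system $\Phi$ and a positive integer $k$ give rise to the set $NN^{(k)}(\Phi)$ of $k$-generalised nonnesting partitions \cite{Ath05} and to the generalised cluster complex $\Delta^{(k)}(\Phi)$ \cite{FR05}. Each has a generating polynomial in two variables, called the $H$-triangle and the $F$-triangle respectively. Chapoton \cite{Cha06} for $k=1$, and Armstrong \cite{Arm09} in general, predicted that these polynomials differ by a change of variables.

Thiel \cite{Thi14} proved this by reducing it to the specialisation $y=1$, which is where the difficulty lies. He settled that case by comparing both sides with explicit Fu{\ss}-Narayana numbers, using known formulae in the classical types and a computer calculation of Ehrhart series in the exceptional ones.

The closest later work is that of Douvropoulos and Josuat-Verg\`es. In \cite{DJV23a} they attach a parabolic conjugacy class to each face of $\Delta^{(k)}(\Phi)$, and count the faces in each class by characteristic polynomials of restricted arrangements. That proof goes through chains of noncrossing partitions and rests on a case-by-case check. Their extended abstract \cite{DJV23b} presents a type-independent proof of the formulae for both faces and noncrossing partitions, by developing a family of combinatorial recursions and proving their algebraic counterparts. Together with the results of Athanasiadis, Haiman and Sommers quoted below, these formulae also yield the case $y=1$.

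Here we give a direct proof. From the cluster complex we need only one recursion, for its unrefined face numbers. We use no noncrossing partitions, no classification of faces by parabolic type, no characteristic polynomials and no formulae for the Fu{\ss}-Narayana numbers. The central step, \textbf{Theorem \ref{flat}}, takes a trace computation and a pairing of subsets.

Several ideas are borrowed. The reduction to $y=1$ is Thiel's, and we reprove it in a shorter form. The identity in \textbf{Theorem \ref{flat}} is a form of the character formula in \cite{DJV23a,DJV24}, so our contribution is its proof. The operator in \textbf{Lemma \ref{local}} is the $W$-Laplacian, with which Chapuy and Douvropoulos \cite{CD21} solved the recursion for maximal chains of noncrossing partitions; its restrictions to flats appear in \cite{DJV23a}. Summing over pairs of a hyperplane and a chamber follows Douvropoulos' proof of Chapoton's formula for reflections of full support \cite{Dou22}. Exterior powers are used to extract Narayana and Kirkman numbers from the parking character in \cite{ARR15}. Our comparison with \cite{DJV23b} is based on its stated results and method, and we claim no priority for individual steps that may also occur there.

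\section{Definitions and the Main Result}
Let $\Phi=\Phi(S)$ be a crystallographic root system with simple system $S$, positive roots $\Phi^+$ and Weyl group $W$, spanning a Euclidean space $V$ of dimension $n$. We refer to \cite{Hum90} for the basic theory. A subset $J\subseteq S$ determines a subsystem $\Phi(J)$ with Weyl group $W_J$. For $\beta\in J$, let $h(J,\beta)$ be the Coxeter number of the irreducible component of $\Phi(J)$ containing $\beta$. If $\Phi$ is irreducible, $h$ denotes its Coxeter number. We write $J\cup\beta$ for $J\cup\{\beta\}$, and so on.

Order $\Phi^+$ by setting $\alpha\leq\beta$ when $\beta-\alpha$ is a sum of simple roots. Consider a chain $I=(I_1\supseteq\cdots\supseteq I_k)$ of order filters, and put $I_0=\Phi^+$, $I_i=I_k$ for $i>k$, and $\overline{I}_i=\Phi^+\setminus I_i$. The chain is a \textit{$k$-generalised nonnesting partition} if
\begin{equation}\label{geom}
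\begin{aligned}
(I_i+I_j)\cap\Phi^+&\subseteq I_{i+j}&&\text{for }0\leq i,j\leq k,\\
(\overline{I}_i+\overline{I}_j)\cap\Phi^+&\subseteq\overline{I}_{i+j}&&\text{for }i,j\geq0\text{ with }i+j\leq k.
\end{aligned}
\end{equation}
Its set $\ind(I)$ of \textit{rank $k$ indecomposable elements} consists of the roots in $I_k$ that lie in none of the sets $I_i+I_{k-i}$, $0\leq i\leq k$ \cite[Lemma 3.9]{Ath05}. In particular $I_k\cap S\subseteq\ind(I)$. The \textit{$H$-triangle} is
$$H^k_\Phi(x,y)=\sum_{I\in NN^{(k)}(\Phi)}x^{|\ind(I)|}y^{|I_k\cap S|}.$$

The vertices of the \textit{generalised cluster complex} $\Delta^{(k)}(\Phi)$ are the negative simple roots and $k$ coloured copies of each positive root. Its faces are the sets of vertices that are pairwise compatible in the sense of \cite{FR05}. For reducible $\Phi$ it is the join of the complexes of the components. We need two of its basic properties \cite[Definition 3.3, Theorems 3.4 and 3.7, Lemma 6.1]{FR05}.
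\begin{enumerate}
\item[(C1)] For $K\subseteq S$, the faces containing $-K$ are the sets $(-K)\cup A$ with $A\in\Delta^{(k)}(\Phi(S\setminus K))$.
\item[(C2)] If $\Phi$ is irreducible, the complex has an automorphism, the \textit{rotation}, each of whose vertex orbits has either $kh+2$ elements of which two are negative simple roots, or $(kh+2)/2$ elements of which one is.
\end{enumerate}
Let $f_j(\Phi)$ be the number of faces with $j$ vertices. Writing $A^+$ and $A^-$ for the sets of positive and negative vertices of a face $A$, the \textit{$F$-triangle} is
$$F^k_\Phi(x,y)=\sum_{A\in\Delta^{(k)}(\Phi)}x^{|A^+|}y^{|A^-|}.$$

Our first goal is to show that nonnesting partitions, counted by their indecomposable elements, give the $h$-vector of the cluster complex.

\begin{theorem}\label{hvec}
For every crystallographic root system $\Phi$ of rank $n$,
$$H^k_\Phi(x,1)=\sum_{j=0}^nf_j(\Phi)(x-1)^{n-j}.$$
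\end{theorem}

From it we deduce the main result, \cite[Theorem 2]{Thi14}.

\begin{theorem}\label{main}
For every crystallographic root system $\Phi$ of rank $n$ and every positive integer $k$,
$$H^k_{\Phi}(x,y)=(x-1)^nF^k_{\Phi}\left(\frac{1}{x-1},\frac{1+(y-1)x}{x-1}\right).$$
\end{theorem}

In Section \ref{sec:fan} we turn the face numbers into weights on the Coxeter fan and sum these weights over flats. Averaging over $W$ then gives \textbf{Theorem \ref{hvec}}, and a restriction bijection restores the variable $y$. Apart from (C1), (C2) and textbook facts, we quote three results: Winder's count of regions, and \textbf{Theorems \ref{ath}} and \textbf{\ref{torus}}. None of the three concerns the cluster complex. Some of the quoted background was first established using the classification of root systems, but we make no further use of it.

\section{Weights on the Coxeter Fan}\label{sec:fan}
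Define numbers $a_K$ for $K\subseteq S$ by $a_S=1$ and
\begin{equation}\label{rec}
(n-|K|)\,a_K+\sum_{\beta\in S\setminus K}\Big(1+\frac k2\,h(K\cup\beta,\beta)\Big)a_{K\cup\beta}=0.
\end{equation}
This equation determines $a_K$ for $K\neq S$ and is trivially true for $K=S$.

\begin{lemma}\label{faces}
For $0\leq j\leq n$ we have $\sum_{|K|=n-j}a_K=(-1)^jf_j(\Phi)$.
\end{lemma}
\begin{proof}
The number of $j$-element faces through a vertex does not change when its component is rotated. Counting faces with a marked vertex by means of (C2) and (C1) therefore gives the recursion of Fomin and Reading \cite[Section 8]{FR05},
$$jf_j(\Phi)=\sum_{\beta\in S}\Big(1+\frac k2\,h(S,\beta)\Big)f_{j-1}(\Phi(S\setminus\beta)).$$
Iterating it, we find
$$f_j(\Phi)=\frac1{j!}\sum_{(\beta_1,\ldots,\beta_j)}\ \prod_{i=1}^j\Big(1+\frac k2\,h(S\setminus\{\beta_1,\ldots,\beta_{i-1}\},\beta_i)\Big),$$
summed over sequences of distinct simple roots. Iterating \eqref{rec} shows that the sequences with $\{\beta_1,\ldots,\beta_j\}=S\setminus K$ contribute exactly $(-1)^ja_K$.
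\end{proof}

The hyperplanes $\alpha^\perp$, $\alpha\in\Phi^+$, partition $V$ into relatively open \textit{cones} \cite[Sections 1.12 and 1.15]{Hum90}. Each cone is $W$-conjugate to exactly one of the cones
$$C_J=\{p\in V\mid\langle p,\alpha\rangle=0\text{ for }\alpha\in J,\ \langle p,\alpha\rangle>0\text{ for }\alpha\in S\setminus J\},\qquad J\subseteq S.$$
The stabiliser of $C_J$, and of each of its points, is $W_J$. The roots orthogonal to $C_J$ are those of $\Phi(J)$, and the closure of $C_J$ is the union of the $C_K$ with $K\supseteq J$. We give the cone $wC_J$ the \textit{weight} $a(wC_J)=a_J$. For any union of cones $X$, let $\sigma(X)$ be the total weight of the cones in $X$. A \textit{flat} is an intersection of hyperplanes $\alpha^\perp$, including $V$ itself. Every flat is a union of cones.

\begin{theorem}\label{flat}
If $\Phi$ is irreducible, then $\sigma(Y)=(-kh-1)^{\dim Y}$ for every flat $Y$.
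\end{theorem}

To prove this we first find a relation on the closure of a single cone. Let $\Phi$ be irreducible, fix a flat $Y$ of dimension $d$, and let $\pi$ be the orthogonal projection onto $Y$. For $\alpha\in\Phi^+$ put
$$m_\alpha=\frac{2\langle\pi\alpha,\alpha\rangle}{\langle\alpha,\alpha\rangle}.$$

\begin{lemma}\label{local}
We have $\sum_{\alpha\in\Phi^+}m_\alpha=hd$, and every cone $C$ that spans $Y$ satisfies
$$\sum_{\alpha\in\Phi^+}m_\alpha\Big(\sigma(\overline C)+\frac{kh}2\,\sigma(\overline C\cap\alpha^\perp)\Big)=0.$$
\end{lemma}
\begin{proof}
Both claims are invariant under $W$, so we may assume that $C=C_J$. Then $Y=J^\perp$ and $d=n-|J|$.

Let $K\supseteq J$, and let $\Phi(L)$ be a component of $\Phi(K)$, with Coxeter number $h_L$. The self-adjoint operator
$$p\mapsto\sum_{\alpha\in\Phi^+(L)}\frac{2\langle p,\alpha\rangle}{\langle\alpha,\alpha\rangle}\,\alpha$$
commutes with $W_L$, vanishes on $L^\perp$ and has trace $2|\Phi^+(L)|=h_L|L|$. Since $W_L$ acts irreducibly on the span of $L$, the operator is $h_L$ times the orthogonal projection onto that span. Compose it with $\pi$ and take the trace. As $1-\pi$ is the projection onto the span of $J$, and $J\setminus L$ is orthogonal to $L$, we obtain $\sum_{\alpha\in\Phi^+(L)}m_\alpha=h_L(|L|-|L\cap J|)$. Adding over the components gives
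\begin{equation}\label{trace}
\sum_{\alpha\in\Phi^+(K)}m_\alpha=\sum_{\beta\in K\setminus J}h(K,\beta).
\end{equation}
The case $K=S$ is the first claim.

Now sum \eqref{rec} over all $K\supseteq J$ and collect the coefficient of each $a_K$. By \eqref{trace},
$$0=\sum_{K\supseteq J}a_K\Big(n-|K|+\sum_{\beta\in K\setminus J}\Big(1+\frac k2\,h(K,\beta)\Big)\Big)=\sum_{K\supseteq J}a_K\Big(d+\frac k2\sum_{\alpha\in\Phi^+(K)}m_\alpha\Big).$$
Multiply by $h$ and replace $hd$ by $\sum_{\alpha\in\Phi^+}m_\alpha$. This is the second claim, because $\alpha\in\Phi^+(K)$ if and only if $C_K\subseteq\alpha^\perp$.
\end{proof}

We add up these relations using Winder's formula \cite{Win66}, which is a form of Zaslavsky's theorem \cite{Zas75}. It states that a finite family $(Z_e)_{e\in E}$ of linear hyperplanes, with repetitions allowed, cuts a real vector space into
$$\sum_{B\subseteq E}(-1)^{|B|-\codim\bigcap_{e\in B}Z_e}$$
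regions.

\begin{proof}[Proof of Theorem \ref{flat}]
We use induction on $d=\dim Y$. For $d=0$ we have $\sigma(Y)=a_S=1$. For $d>0$, let $E$ be the set of positive roots not orthogonal to $Y$, so that $m_\alpha=0$ for $\alpha\notin E$. For $B\subseteq E$ put
$$Y_B=Y\cap B^\perp,\qquad\varepsilon(B)=(-1)^{|B|-(d-\dim Y_B)}.$$
Let $G\subseteq Y$ be a cone. The cones $C$ that span $Y$ and have $G\subseteq\overline C$ correspond to the regions cut out in $Y$ by those hyperplanes $Y\cap\alpha^\perp$, $\alpha\in E$, that contain $G$. By Winder's formula, their number is the sum of $\varepsilon(B)$ over all $B$ with $G\subseteq Y_B$. Summing \textbf{Lemma \ref{local}} over all cones $C$ that span $Y$ thus gives
\begin{equation}\label{global}
\sum_{\alpha\in E}m_\alpha\sum_{B\subseteq E}\varepsilon(B)\Big(\sigma(Y_B)+\frac{kh}2\,\sigma(Y_{B\cup\alpha})\Big)=0.
\end{equation}

Fix $\alpha$, and in the inner sum pair each $B\not\ni\alpha$ with $B\cup\alpha$. If $Y_{B\cup\alpha}=Y_B$, the two signs are opposite and the two terms cancel. Otherwise $Y_{B\cup\alpha}$ is a hyperplane in $Y_B$, the two signs agree, and the pair contributes
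$$\varepsilon(B)\big(\sigma(Y_B)+(kh+1)\,\sigma(Y_{B\cup\alpha})\big).$$
If $B\neq\emptyset$, then $\dim Y_B<d$ and this vanishes by induction. If $B=\emptyset$, it equals $\sigma(Y)-(-kh-1)^d$, again by induction. So \eqref{global} reads
$$hd\,\big(\sigma(Y)-(-kh-1)^d\big)=0,$$
and the theorem follows.
\end{proof}

For example, a reflecting plane in type $A_3$ consists of the origin, six rays of weight $-(1+2k)$, four cones of weight $(1+2k)(4+5k)/4$ and two cones of weight $(1+2k)(2+3k)/2$. The total is $(4k+1)^2$.

\section{Proof of Theorem \ref{hvec}}
For irreducible $\Phi$, let $Q^\vee$ be the coroot lattice and $\overline{A_\circ}$ the closed fundamental alcove. Let $V^w$ be the fixed space of $w\in W$. We use two standard results. The first is also the starting point of \cite{Thi14}.

\begin{theorem}[{\cite[Corollary 4.4]{Ath05}}]\label{ath}
Let $\Phi$ be irreducible. The coefficient of $x^i$ in $H^k_\Phi(x,1)$ is the number of points of $Q^\vee$ in the simplex $(kh+1)\overline{A_\circ}$ that lie on exactly $i$ of its walls.
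\end{theorem}

\begin{theorem}[{\cite[Section 7]{Hai94}, \cite[Proposition 3.9]{Som97}}]\label{torus}
Let $\Phi$ be irreducible and let $t$ be a positive integer coprime to $h$. Then each $w\in W$ fixes exactly $t^{\dim V^w}$ elements of $Q^\vee/tQ^\vee$.
\end{theorem}

We also need a weighted version of Burnside's lemma. The \textit{rank} of a subgroup generated by reflections is the codimension of its fixed space.

\begin{lemma}\label{burnside}
Let $W$ act on a finite set $\Omega$ so that all stabilisers are generated by reflections. Let $\Omega^w$ be the set of fixed points of $w$, and $r(O)$ the rank of the stabilisers in an orbit $O$. Then
$$\frac1{|W|}\sum_{w\in W}|\Omega^w|\det(u+vw)=\sum_Ou^{r(O)}(u+v)^{n-r(O)}.$$
\end{lemma}
\begin{proof}
An orbit with stabiliser $W'$ of rank $r$ contributes
$$\frac1{|W'|}\sum_{w\in W'}\det(u+vw)=\sum_ju^{n-j}v^j\dim(\Lambda^jV)^{W'}$$
to the left-hand side. The reflection in $\alpha^\perp$ has fixed space $\Lambda^j(\alpha^\perp)$ in $\Lambda^jV$. Intersecting these spaces gives $(\Lambda^jV)^{W'}=\Lambda^j(V^{W'})$, of dimension $\binom{n-r}j$. So the contribution is $u^r(u+v)^{n-r}$.
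\end{proof}

\begin{proof}[Proof of Theorem \ref{hvec}]
Both sides are multiplicative over the components of $\Phi$ and equal $1$ in rank $0$. So let $\Phi$ be irreducible, and put $t=kh+1$.

The simplex $t\overline{A_\circ}$ is a fundamental domain for $W\ltimes tQ^\vee$, and the stabiliser of each of its points is generated by the reflections in the walls through that point \cite[Theorem 4.8]{Hum90}. Hence its lattice points represent the $W$-orbits on $Q^\vee/tQ^\vee$, and a point on exactly $i$ walls represents an orbit whose stabilisers are reflection subgroups of rank $i$. By \textbf{Theorems \ref{ath}} and \textbf{\ref{torus}}, and \textbf{Lemma \ref{burnside}} with $(u,v)=(x,1-x)$,
\begin{equation}\label{average}
H^k_\Phi(x,1)=\frac1{|W|}\sum_{w\in W}t^{\dim V^w}\det(x+(1-x)w).
\end{equation}
Since $w$ is orthogonal, $(-1)^{\dim V^w}=\det(-w^{-1})$, and therefore
$$(-1)^{\dim V^w}\det(x+(1-x)w)=\det(x-1-xw^{-1})=\det(x-1-xw).$$

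The space $V^w$ is the union of the cones fixed by $w$. It is spanned by one of them, so it is a flat. If $\Omega_J$ denotes the $W$-orbit of $C_J$, then \textbf{Theorem \ref{flat}} says that
$$(-t)^{\dim V^w}=\sum_{J\subseteq S}a_J|\Omega_J^w|.$$
Substitute the last two equations into \eqref{average}, and apply \textbf{Lemma \ref{burnside}} to each $\Omega_J$ with $(u,v)=(x-1,-x)$. This gives
$$H^k_\Phi(x,1)=\sum_{J\subseteq S}\frac{a_J}{|W|}\sum_{w\in W}|\Omega_J^w|\det(x-1-xw)=\sum_{J\subseteq S}(-1)^{n-|J|}a_J\,(x-1)^{|J|}.$$
By \textbf{Lemma \ref{faces}}, the right-hand side is $\sum_jf_j(\Phi)(x-1)^{n-j}$.
\end{proof}

\section{The Bijection}
The next lemma is the analogue of (C1) for nonnesting partitions. The bijection is Thiel's \cite[Theorem 4]{Thi14}, applied to several simple roots at once.

\begin{lemma}\label{bij}
Let $K\subseteq S$. Intersecting each filter with $\Phi(S\setminus K)$ defines a bijection
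$$\Theta:\{I\in NN^{(k)}(\Phi)\mid K\subseteq I_k\}\to NN^{(k)}(\Phi(S\setminus K)),$$
and $\ind(I)=K\sqcup\ind(\Theta(I))$.
\end{lemma}
\begin{proof}
Write $\Phi^+=P\sqcup U$, where $P=\Phi^+(S\setminus K)$ and $U$ is the order filter generated by $K$. The condition $K\subseteq I_k$ means that every $I_i$ contains $U$. Deleting $U$ is a bijection from chains of filters with this property to chains of filters in $P$, and it leaves the complements $\overline I_i$ unchanged.

Both \eqref{geom} and the definition of $\ind(I)$ concern relations $\gamma=\alpha+\beta$ between positive roots. If $\gamma\in P$, then $\alpha,\beta\in P$, and the relation plays the same role for $I$ as for $\Theta(I)$. If $\gamma\in U$, then one summand also lies in $U$. So $\gamma$ belongs to every $I_i$ and that summand belongs to no $\overline I_i$, and the relation cannot violate \eqref{geom}. Hence $I$ satisfies \eqref{geom} if and only if $\Theta(I)$ does, and $\ind(I)\cap P=\ind(\Theta(I))$.

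Finally, a root in $U$ that is not simple is a sum of two positive roots, one of which lies in $U$. It therefore belongs to $I_k+I_0$. Thus $\ind(I)\cap U=S\cap U=K$.
\end{proof}

\section{Proof of the Main Result}
\begin{proof}[Proof of Theorem \ref{main}]
Expanding $y^{|I_k\cap S|}=\sum_{K\subseteq I_k\cap S}(y-1)^{|K|}$ and using \textbf{Lemma \ref{bij}}, we get
$$H^k_\Phi(x,y)=\sum_{K\subseteq S}\big((y-1)x\big)^{|K|}H^k_{\Phi(S\setminus K)}(x,1).$$
Likewise, expanding $v^{|A^-|}=(u+(v-u))^{|A^-|}$ and using (C1), we get
$$F^k_\Phi(u,v)=\sum_{K\subseteq S}(v-u)^{|K|}F^k_{\Phi(S\setminus K)}(u,u).$$
Put $u=\frac1{x-1}$ and $v=\frac{1+(y-1)x}{x-1}$, so that $v-u=\frac{(y-1)x}{x-1}$. By \textbf{Theorem \ref{hvec}},
$$H^k_{\Phi(S\setminus K)}(x,1)=(x-1)^{n-|K|}F^k_{\Phi(S\setminus K)}(u,u).$$
So the expansions of $H^k_\Phi(x,y)$ and $(x-1)^nF^k_\Phi(u,v)$ agree term by term.
\end{proof}

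\section{Corollaries of the Main Result}
The corollaries in \cite{Thi14} now no longer depend on the computer calculation made there. We record two further consequences of the proof. Both are known, and the first may be compared with \cite{ARR15,DJV23a}.

\begin{corollary}\label{closed}
If $\Phi$ is irreducible, then
$$\sum_{j=0}^nf_j(\Phi)(x-1)^{n-j}=\frac1{|W|}\sum_{w\in W}(kh+1)^{\dim V^w}\det(x+(1-x)w).$$
\end{corollary}
\begin{proof}
Combine \textbf{Theorem \ref{hvec}} with \eqref{average}.
\end{proof}

\begin{corollary}[\cite{FR05}]
If $\Phi$ is irreducible with exponents $e_1,\ldots,e_n$, then the number of facets of $\Delta^{(k)}(\Phi)$ is
$$f_n(\Phi)=\frac1{|W|}\prod_{i=1}^n(kh+1+e_i).$$
\end{corollary}
\begin{proof}
Set $x=1$ in \textbf{Corollary \ref{closed}} and use the Shephard--Todd formula $\sum_{w\in W}t^{\dim V^w}=\prod_i(t+e_i)$ \cite{ST54}.
\end{proof}

\end{document}
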